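\documentclass[11pt, oneside]{article}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\ac}{\mathrm{ac}}
\newcommand{\tr}{\mathop{\mathrm{Tr}}}
\newcommand{\ran}{\mathop{\mathrm{Ran}}}
\newcommand{\rank}{\mathop{\mathrm{rank}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fS}{\mathfrak{S}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}

\title{Orthonormal Strichartz estimates for smooth perturbations\\ by pointwise domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Hoshiya's theorem that orthonormal Strichartz estimates are stable under Kato-smooth perturbations, for all $p,q\in[1,\infty]$ and $\alpha\in(1,\infty)$. We show that the perturbed evolution of a density matrix is dominated, at all times, by the free evolution of one other density matrix with comparable Schatten norm. The dominating operator is built from a stopping time argument and two geometric series. The proof needs no duality principle, no Christ--Kiselev or Gohberg--Kre\u{\i}n theorem, and no interpolation theorem.
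\end{abstract}

\section{Introduction}

The subject of this paper is the behavior under perturbation of the orthonormal Strichartz estimates
\begin{align}
\left\| \sum_{n} \nu_n |e^{-itH_0}f_n|^2 \right\|_{L^p_t L^q_x} \lesssim \|\nu\|_{\ell^\alpha},
\label{free}
\end{align}
in which $H_0$ is self-adjoint and $\{f_n\}$ ranges over the orthonormal systems of $L^2$. Hoshiya \cite{Ho1} proved that \eqref{free} passes from $H_0$ to the absolutely continuous part of $H=H_0+Y^*Z$ when $Y$ and $Z$ are smooth in the sense of Kato \cite{K}.

Our goal is a short proof of this theorem from basic Hilbert space facts. Given $\nu_n\ge0$ and $\{f_n\}$, we construct coefficients $\kappa_m\ge0$ and an orthonormal system $\{g_m\}$, both independent of $t$, such that
\begin{align}
\sum_n \nu_n |e^{-itH}P_{\ac}(H)f_n|^2 \le \sum_m \kappa_m |e^{-itH_0}g_m|^2 \quad\text{a.e.},
\qquad \|\kappa\|_{\ell^\alpha}\lesssim\|\nu\|_{\ell^\alpha}.
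\label{pointwise}
\end{align}
The theorem follows by taking norms. The exponents $p$ and $q$ play no part in the construction.

For $H_0=-\Delta$, the estimates \eqref{free} originate with Frank-Lewin-Lieb-Seiringer \cite{FLLS}, and they are a basic tool for the Hartree equation with infinitely many particles \cite{LS}. Their range was enlarged by Frank-Sabin \cite{FS} and Bez-Hong-Lee-Nakamura-Sawano \cite{BHLNS}. Borderline cases, including some with $\alpha=p$, were settled recently by Hadama-Toyoshima \cite{HT} and Gong-Hadama-Toyoshima \cite{GHT}.

For a single function, Rodnianski-Schlag \cite{RS} derived perturbed Strichartz estimates from Kato smoothing, the Duhamel formula and the Christ--Kiselev lemma \cite{CK}. See Bouclet-Mizutani \cite{BM} for an abstract version. For orthonormal systems, the proof in \cite{Ho1} combines two theorems, as Hadama \cite{Ha} had done for time-dependent potentials. The duality principle of \cite{FS} turns the problem into a Schatten bound for an operator on space-time. The Gohberg--Kre\u{\i}n theorem on triangular truncation \cite{GK} then removes the restriction $s<t$ from the Duhamel integral. The latter theorem carries the difficulty, and its usual proofs require interpolation between Schatten spaces. Related arguments appear in \cite{Ho2} and \cite{BHS}. We use neither theorem, and we handle the restriction $s<t$ directly in Lemma~\ref{stop} and Proposition~\ref{major}.

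These two statements have their origin in noncommutative martingale theory. Lemma~\ref{stop} is a simple form of Cuculescu's construction \cite{Cu}. Up to a discretization of time, Proposition~\ref{major} is a special case of Junge's noncommutative Doob inequality \cite{J}. Building a majorant from Cuculescu-type projections at dyadic heights is an idea of Junge-Xu \cite{JX}, simplified by Dirksen \cite{Di} and by Cadilhac-Ricard \cite{CR}, whose argument is the closest to ours. In \cite{CR} projections are treated first and the resulting majorants are summed. We obtain the majorant in one step by stopping a power $\gamma^\beta$ of the density matrix, in imitation of the maximal function $(Mw^\beta)^{1/\beta}$ of C\'ordoba-Fefferman \cite{CF}. None of these results is invoked in the proofs. What we believe to be new is the domination \eqref{pointwise} and the proof of Hoshiya's theorem through it.

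Section~\ref{results} states the theorems and comments on the hypotheses. Section~\ref{prelim} constructs the majorant, and Section~\ref{proofs} deduces the theorems from it.

\section{Main Results}\label{results}

\subsubsection*{\textbf{Notations}}

\begin{itemize}
\item $(X,d\mu)$ is a $\sigma$-finite measure space, $\cH=L^2(X)$ and $\cK=L^2(\R;\cH)$. Inner products are linear in the first variable, and $|f\rangle\langle f|$ is the operator $v\mapsto\langle v,f\rangle f$.

\item Projections are orthogonal, and orthonormal systems are finite or countable. $P_{\ac}(H)$ projects onto the absolutely continuous subspace of $H$.

\item $E_t$ is the projection on $\cK$ given by multiplication by $1_{(-\infty,t]}$, and $E_{-\infty}=0$. The family $E_t$ is increasing and strongly continuous on $[-\infty,\infty)$.

\item $\fS^\alpha$ is the Schatten space. For a compact operator $\gamma\ge0$, the norm $\|\gamma\|_{\fS^\alpha}$ is the $\ell^\alpha$ norm of its eigenvalues.
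\end{itemize}

\subsubsection*{\textbf{Kato's smooth perturbation theory}}

Let $H$ be self-adjoint and let $T$ be closed with $D(H)\subset D(T)$. One calls $T$ $H$-smooth if $\|Te^{-itH}u\|_{\cK}\lesssim\|u\|_{\cH}$ for $u\in D(H)$. In that case $u\mapsto Te^{-itH}u$ extends to a bounded operator from $\cH$ to $\cK$. This definition is all that we take from the theory.

\begin{assump}\label{ass}
The operators $H,H_0$ are self-adjoint on $\cH$, and $Y,Z$ are closed operators whose domains contain $D(H)\cup D(H_0)$. We have $H=H_0+Y^*Z$ in the form sense:
\begin{align}
\langle Hu,v\rangle=\langle u,H_0v\rangle+\langle Zu,Yv\rangle,\qquad u\in D(H),\ v\in D(H_0).
\label{form}
\end{align}
Moreover, $Y$ is $H_0$-smooth and $ZP_{\ac}(H)$ is $H$-smooth.
\end{assump}

The following is the abstract perturbation theorem of \cite{Ho1}.

\begin{thm}[{\cite[Theorem 2.3]{Ho1}}]\label{main}
Suppose Assumption~\ref{ass} holds, and let $p,q\in[1,\infty]$ and $\alpha\in(1,\infty)$. If \eqref{free} holds for every orthonormal system $\{f_n\}$ in $\cH$ and every $\nu\in\ell^\alpha$, then so does
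\[
\left\| \sum_{n} \nu_n |e^{-itH}P_{\ac}(H)f_n|^2 \right\|_{L^p_t L^q_x} \lesssim \|\nu\|_{\ell^\alpha}.
\]
\end{thm}

We obtain it from an operator inequality that does not assume any Strichartz estimate.

\begin{thm}[Domination by a free evolution]\label{dom}
Suppose Assumption~\ref{ass} holds, and let $\alpha\in(1,\infty)$. For every nonnegative $\gamma\in\fS^\alpha(\cH)$ there is a nonnegative $\Gamma\in\fS^\alpha(\cH)$ with $\|\Gamma\|_{\fS^\alpha}\le C\|\gamma\|_{\fS^\alpha}$ and
\begin{align}
e^{-itH}P_{\ac}(H)\,\gamma\,P_{\ac}(H)e^{itH}\le e^{-itH_0}\,\Gamma\,e^{itH_0}\qquad\text{for all }t\in\R.
\label{opineq}
\end{align}
The constant $C$ depends only on $\alpha$ and the two smoothness constants.
\end{thm}

\begin{remark}
Because \eqref{pointwise} is a pointwise bound, $L^p_tL^q_x$ may be replaced in Theorem~\ref{main} by any norm or quasi-norm that is monotone on nonnegative functions. Examples are Lorentz norms, weighted norms and $L^q_xL^p_t$. The same proof also allows any projection commuting with $H$ in place of $P_{\ac}(H)$.
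\end{remark}

\begin{remark}[The meaning of ``form sense'']
In \cite{Ho1} the identity \eqref{form} is printed for $u,v\in D(H)\cap D(H_0)$. The two versions agree if this intersection is a core for both operators, and \eqref{form} holds for form sums. In general, \eqref{form} is the derivative at $t=0$ of the weak Duhamel formula on which the proof in \cite{Ho1} rests, so it is the hypothesis actually used there.

The printed version cannot be taken literally when the intersection is small. On $X=\R$, let $H_0=-\partial_x^2$ and $Y=Z=0$. Let $H$ be multiplication by $x+k(x)$, where $k$ is measurable, integer-valued and square integrable on no interval. Then $D(H)\cap D(H_0)=\{0\}$, $P_{\ac}(H)=I$ and $|e^{-itH}f|=|f|$. The conclusion fails for all $p<\infty$, although \eqref{free} holds for $(p,q,\alpha)=(3,3,3/2)$ by \cite{FLLS}.
\end{remark}

\section{Preliminaries}\label{prelim}

\subsubsection*{\textbf{Schatten spaces}}

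Besides the spectral theorem for compact operators, we need only three textbook facts (see \cite{S}). They are the triangle inequality in $\fS^\alpha$, the bound $\|T\gamma T^*\|_{\fS^\alpha}\le\|T\|^2\|\gamma\|_{\fS^\alpha}$, and Bessel's inequality in the form $\sum_k\|Se_k\|^2\le\tr S^*S$ for orthonormal $\{e_k\}$.

\subsubsection*{\textbf{A majorant for the time truncations}}

The first lemma controls all truncations $SE_t$ at once, after a few directions have been discarded.

\begin{lemma}\label{stop}
Let $S$ be a finite rank operator on $\cK$. There is a subspace $M\subset\cK$ with $\dim M\le\tr S^*S$ such that
\[
\|SE_tv\|\le\|v\|\qquad\text{for all }t\in\R\text{ and }v\perp M.
\]
\end{lemma}

\begin{proof}
Starting from $t_0=-\infty$, we select times $t_1\le t_2\le\cdots$ and orthonormal vectors $e_k\in\ran E_{t_k}$ with $\|Se_k\|\ge1$. Suppose that $e_1,\dots,e_k$ have been selected, and let $P_k$ be the projection onto their span, with $P_0=0$. For $t\ge t_k$ the operator $E_t-P_k$ is a projection. The norm $\|S(E_t-P_k)\|$ is continuous in $t$ because $S$ has finite rank.

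Let $t_{k+1}$ be the first $t\ge t_k$ at which this norm is at least $1$. Since a finite rank operator attains its norm, we can select a unit vector $e_{k+1}\in\ran(E_{t_{k+1}}-P_k)$ with $\|Se_{k+1}\|\ge1$. If there is no such time, we put $t_{k+1}=\infty$ and stop.

By Bessel's inequality, at most $\tr S^*S$ vectors are selected. Let $M$ be their span. Each $t\in\R$ lies in some interval $[t_k,t_{k+1})$, and there $\|S(E_t-P_k)\|<1$. For $v\perp M$ we have $SE_tv=S(E_t-P_k)v$, which gives the claim.
\end{proof}

We now apply the lemma at every dyadic height.

\begin{proposition}\label{major}
Let $\alpha\in(1,\infty)$. For every nonnegative $\gamma\in\fS^\alpha(\cK)$ there is a nonnegative $\gamma^\sharp\in\fS^\alpha(\cK)$ such that
\[
E_t\gamma E_t\le\gamma^\sharp\quad\text{for all }t\in\R,\qquad \|\gamma^\sharp\|_{\fS^\alpha}\le C_\alpha\|\gamma\|_{\fS^\alpha}.
\]
\end{proposition}

\begin{proof}
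Put $\beta=(1+\alpha)/2$, so that $1<\beta<\alpha$. For $j\in\Z$, let $M_j$ be the subspace given by Lemma~\ref{stop} for the finite rank operator
\[
S_j=(4^{-j}\gamma)^{\beta/2}\,1_{(4^j,\infty)}(\gamma).
\]
For large $j$ we have $S_j=0$, hence $M_j=\{0\}$. Let $\Pi_j$ be the projection onto $M_j+M_{j+1}+\cdots$, and set
\[
D_j=\Pi_{j-1}-\Pi_j,\qquad G=\sum_{j\in\Z}4^jD_j.
\]
The $D_j$ are mutually orthogonal projections with $\rank D_j\le\dim M_{j-1}$ and $\ran D_j\perp M_j$. We show that a constant multiple of $G$ can serve as $\gamma^\sharp$.

\medskip\noindent
(Step 1) The Schatten bound. Let $\lambda_n$ be the eigenvalues of $\gamma$. Then $\dim M_j\le\sum_{\lambda_n>4^j}(4^{-j}\lambda_n)^\beta$. Since $\beta<\alpha$,
\[
\|G\|_{\fS^\alpha}^\alpha\le4^\alpha\sum_j4^{j\alpha}\dim M_j
\le4^\alpha\sum_n\lambda_n^\beta\sum_{j:\,4^j<\lambda_n}4^{j(\alpha-\beta)}
\le\frac{4^\alpha}{1-4^{\beta-\alpha}}\sum_n\lambda_n^\alpha.
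\]

\noindent
(Step 2) The domination. Let $Q_i=1_{(4^i,4^{i+1}]}(\gamma)$. For all $i,j\in\Z$ and $t\in\R$,
\begin{align}
\|Q_iE_tw\|\le\min\{1,2^{-\beta(i-j)}\}\,\|w\|\qquad\text{if }w\perp M_j.
\label{offdiag}
\end{align}
This is trivial for $j>i$. For $j\le i$ it follows from Lemma~\ref{stop}, because $Q_i\le4^{-\beta(i-j)}S_j^2$.

Given $v\in\cK$, write $v=\sum_{j>l}D_jv+(I-\Pi_l)v$ and apply \eqref{offdiag} to each term. The contribution of the last term tends to zero as $l\to-\infty$, so
\[
2^i\|Q_iE_tv\|\le\sum_jc_{i-j}\,2^j\|D_jv\|,\qquad c_k=\min\{2^k,2^{(1-\beta)k}\}.
\]
Since $\beta>1$, the sum $c=\sum_{k\in\Z}c_k$ is finite. Young's inequality $\ell^1*\ell^2\subset\ell^2$ now yields
\[
\langle\gamma E_tv,E_tv\rangle\le4\sum_i4^i\|Q_iE_tv\|^2\le4c^2\sum_j4^j\|D_jv\|^2=4c^2\langle Gv,v\rangle.
\]
Thus $\gamma^\sharp=4c^2G$ has both properties.
\end{proof}

\section{Proofs of main theorems}\label{proofs}

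Throughout this section $P=P_{\ac}(H)$.

\begin{proof}[Proof of Theorem~\ref{dom}]
By the smoothness assumptions,
\[
(Av)(s)=Ye^{-isH_0}v,\qquad(Bu)(s)=Ze^{-isH}Pu
\]
define bounded operators $A,B:\cH\to\cK$. For $u\in D(H)$ and $v\in D(H_0)$, the identity \eqref{form} gives
\[
\frac{d}{ds}\langle e^{-isH}Pu,e^{-isH_0}v\rangle=-i\langle(Bu)(s),(Av)(s)\rangle.
\]
Integrating from $0$ to $t$, for either sign of $t$, we obtain the Duhamel formula
\[
W(t):=e^{itH_0}e^{-itH}P=R-iA^*E_tB,\qquad R:=P+iA^*E_0B.
\]
Hence $\|\gamma^{1/2}W(t)^*v\|^2\le2\|\gamma^{1/2}R^*v\|^2+2\|\gamma^{1/2}B^*E_tAv\|^2$ for all $v\in\cH$. Applying Proposition~\ref{major} to $B\gamma B^*$, we find
\[
W(t)\gamma W(t)^*\le2R\gamma R^*+2A^*E_t(B\gamma B^*)E_tA\le2R\gamma R^*+2A^*(B\gamma B^*)^\sharp A=:\Gamma.
\]
Conjugation by $e^{-itH_0}$ turns this into \eqref{opineq}. Finally,
\[
\|\Gamma\|_{\fS^\alpha}\le2\Bigl((1+\|A\|\|B\|)^2+C_\alpha\|A\|^2\|B\|^2\Bigr)\|\gamma\|_{\fS^\alpha}.\qedhere
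\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Replacing $\nu_n$ by $|\nu_n|$, we may assume $\nu_n\ge0$. Apply Theorem~\ref{dom} to $\gamma=\sum_n\nu_n|f_n\rangle\langle f_n|$, and diagonalize $\Gamma=\sum_m\kappa_m|g_m\rangle\langle g_m|$. Then $\{g_m\}$ is orthonormal, $\kappa_m\ge0$ and $\|\kappa\|_{\ell^\alpha}\le C\|\nu\|_{\ell^\alpha}$.

Fix $t$. The inequality \eqref{opineq} states that
\[
\sum_n\nu_n|\langle e^{-itH}Pf_n,\phi\rangle|^2\le\sum_m\kappa_m|\langle e^{-itH_0}g_m,\phi\rangle|^2,\qquad\phi\in\cH.
\]
For a measurable set $\Omega\subset X$, we sum over $\phi$ in an orthonormal basis of $L^2(\Omega)$ and get
\[
\int_\Omega\sum_n\nu_n|e^{-itH}Pf_n|^2\,d\mu\le\int_\Omega\sum_m\kappa_m|e^{-itH_0}g_m|^2\,d\mu.
\]
As $\Omega$ is arbitrary and $\mu$ is $\sigma$-finite, the integrands satisfy the same inequality almost everywhere. This proves \eqref{pointwise}. Taking norms and applying \eqref{free} to $\{g_m\}$, we conclude that
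\[
\left\|\sum_n\nu_n|e^{-itH}Pf_n|^2\right\|_{L^p_tL^q_x}
\le\left\|\sum_m\kappa_m|e^{-itH_0}g_m|^2\right\|_{L^p_tL^q_x}
\lesssim\|\kappa\|_{\ell^\alpha}\lesssim\|\nu\|_{\ell^\alpha}.\qedhere
\]
\end{proof}

\end{document}
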